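\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\newcommand{\br}{\bar r}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rk}}

\title{Topological and generic bounds for the normal reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
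Let $\cL$ be a line bundle without fixed components on a resolution of a complex normal surface singularity.
The sequence $h^1(\cL^n)$ is constant from some index on. For every resolution graph and every Chern class we
determine the largest value of this index over all analytic structures.
We derive a topological bound for the normal reduction number $\br$ which is never worse than the known bound
$p_a+1$, and can be smaller by an arbitrarily large factor.
For generic analytic structures on any graph we prove $\br\leq \min\{p_f+1,\lfloor p_a/2\rfloor+2\}$, where
$p_f$ and $p_a$ are the fundamental and the arithmetic genus. The second term is optimal for every $p_a\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a complex normal surface singularity. Fix a good resolution $\tX\to X$ with exceptional curve
$E=\cup_vE_v$ and dual graph $\Gamma$. The graph may contain cycles, and the genera $g_v$ of the curves $E_v$ are arbitrary.

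\subsection{The ring--theoretical invariant}
Let $I\subset\cO_{X,o}$ be an integrally closed $\m$--primary ideal with minimal reduction $J$.
Its \emph{normal reduction number} $\br(I)$ is the least $r\geq1$ such that $\overline{I^{n+1}}=J\overline{I^n}$ for all
$n\geq r$. The maximum over all $I$ is denoted by $\br(X,o)$.

\subsection{The cohomological invariant}
Let $Z\geq E$ be a cycle and let $\cL\in\pic^{l'}(Z)$ have no fixed components. Set
$$n_0(Z,\cL)=\min\{n\geq0\,:\,h^1(Z,\cL^m)=h^1(Z,\cL^n)\ \text{for all } m\geq n\},$$
and define $n_0(\cL)$ for $\cL\in\pic(\tX)$ in the same way. This is the index $s_0$ of \cite{OWY}.
If $\cL$ is base point free, it is also the first $n$ with $h^1(\cL^n)=h^1(\cL^{n+1})$. In general the two indices differ, as
Weierstrass gap sequences show.

Every $I$ as above equals $H^0(\cO_{\tX'}(-l))$ for a base point free bundle $\cO_{\tX'}(-l)$ on an iterated blow up
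$\tX'$ of $\tX$, and then (see \cite[\S1.3]{NNO}, \cite[\S4]{OWY})
\begin{equation}\label{eq:bridge}
\br(I)=n_0(\cO_{\tX'}(-l))+1.
\end{equation}

\subsection{Earlier bounds}
Write $p_a=\max_{C>0}p_a(C)$ and $p_f=p_a(Z_{min})$, where $Z_{min}$ is Artin's fundamental cycle.
For rational homology sphere links, Nagy, N\'emethi and Okuma \cite[Theorem B]{NNO} proved that
$n_0(Z,\cL)\leq\max_{0<C\leq Z}p_a(C)$ if $\cL$ is base point free. Hence $\br(X,o)\leq p_a+1$.
They asked, both for $\br$ and for $n_0$, for a topological bound which is attained by some analytic structure on the given
graph \cite[\S\S1.1--1.2]{NNO}.

Okuma, Watanabe and Yoshida \cite{OWY} proved $\br\leq p_a+1$ for all graphs and in every characteristic, using a variant of
R\"ohr's vanishing theorem \cite{Ro}. They obtained $\br\leq p_f+1$ for `almost cone' singularities, and they showed by an
example of Tomari that this inequality fails in general.

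\subsection{The new results}
The first theorem answers the question of \cite{NNO} for $n_0$. The integer $\nu(Z,l')$ is read from $\Gamma$ through an explicit
finite system of inequalities (Definition \ref{def:adm}).

\vspace{1mm}
\noindent{\bf Theorem A.} {\it Fix any resolution graph $\Gamma$, a cycle $Z\geq E$, and a Chern class $l'$ with
$(l',E_v)\geq0$ for all $v$. The maximum of $n_0(Z,\cL)$, over all analytic structures on $\Gamma$ and all
$\cL\in\pic^{l'}(Z)$ without fixed components, equals $\nu(Z,l')$.}
\vspace{1mm}

For the normal reduction number we introduce a topological invariant $\kappa(\Gamma)$, which can be computed on any single
good resolution graph (Definition \ref{def:kappa}).

\vspace{1mm}
\noindent{\bf Theorem B.} {\it One has $\br(X,o)\leq\kappa(\Gamma)+2\leq p_a+1$. There are rational homology sphere links for which
the bound $\kappa+2$ is attained and $p_f/(\kappa+2)$ is arbitrarily large.}
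\vspace{1mm}

For a generic structure on a rational homology sphere link the geometric genus equals $p_a$ \cite{NN}. There the bound $p_a+1$
is just the elementary bound $p_g+1$. We show that it can be halved, and that the inequality $\br\leq p_f+1$ holds generically.
Complete families, codimension and genericity are defined in \ref{ss:fam}.

\vspace{1mm}
\noindent{\bf Theorem C.} {\it Let $\{\tX_q\}_{q\in Q}$ be a complete family of resolutions with an arbitrary graph $\Gamma$.

(1) The locus $\{q:\br(X_q,o)\geq r\}$ has codimension at least $\max\{2r-p_a-4,\ r-p_f-1\}$. In particular, for generic $q$,
$$\br(X_q,o)\leq\min\{\,\lfloor p_a/2\rfloor+2,\ p_f+1\,\}.$$

(2) For generic $q$, every base point free line bundle $\cL$ on every cycle $Z\geq E$ of $\tX_q$ has $n_0(Z,\cL)\leq2$.

(3) For every $g\geq2$ there is a complete family with rational homology sphere link and $p_a=p_f=g$ in which
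$\br\geq\lfloor g/2\rfloor+2$ on a non--empty open set, and in which the codimension $2r-g-4$ is attained for all
$g/2+2\leq r\leq g+1$.}
\vspace{1mm}

We do not prove that $\kappa+2$ is attained on every graph, so for $\br$ the question of \cite{NNO} remains open in general.
We also do not know whether the term $p_f+1$ in Theorem C is optimal.

\subsection{}
The reduction to a minimal cycle by duality is standard, cf. \cite{CFHR,Ro,OWY}. For Theorem A we add the constraints coming
from periods of 2--forms, and we prove that there are no others. The construction extends Popescu-Pampu's plumbing of Gorenstein
structures \cite{PP}, and it matches residues in the spirit of \cite{BCGGM}.
Theorem C adapts the deformation argument of Arbarello and Cornalba for pencils on a general curve \cite{AC}. The additional
difficulty is that ideals live on blow ups at special points. Part (3) uses the description of blow ups of ribbons by Bayer and
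Eisenbud \cite{BE}.

\section{Preliminaries}

\subsection{Cycles}\label{ss:cycles}
Let $K$ be the canonical class of $\tX$. For a cycle $C=\sum c_vE_v>0$ let $\Gamma_C$ be the full subgraph on its support $|C|$.
We call $C$ \emph{connected} if $\Gamma_C$ is. A \emph{bridge} is an edge of $\Gamma_C$ which lies on no cycle of $\Gamma_C$.
For $v\in\Gamma_C$ put
$$k_v=k_v(C)=(K+C,E_v),\qquad\text{so that}\qquad \sum c_vk_v=2p_a(C)-2 .$$
By negative definiteness, only finitely many cycles $C$ have all $k_v\geq0$.

A computation sequence \cite{La72} starts from any component and repeatedly replaces $F$ by $F+E_v$, where $(F,E_v)>0$.
It ends at $Z_{min}$. Each step raises $p_a(F)$ by $g_v+(F,E_v)-1\geq g_v$.
For connected $C$, run such a sequence inside $C$ for as long as possible, and call the result $F=F(C)$. Then $|F|=|C|$, and
$(F,E_v)\leq0$ whenever $E_v\leq C-F$. Hence
\begin{equation}\label{eq:F}
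p_a(F)\leq p_f,\qquad (K+C,F)=2p_a(F)-2+(F,C-F)\leq 2p_a(F)-2 .
\end{equation}

\subsection{Duality}
The dualizing sheaf of $C$ is $\omega_C=\Omega^2_{\tX}(C)/\Omega^2_{\tX}$, and $\omega_C\subset\omega_Z$ for $C\leq Z$.
A section of a line bundle on $C$ is \emph{regular} if its restriction to every $E_v\subset|C|$ is non--zero. A line bundle
has no fixed components exactly when it has a regular section.

Let $\cL$ be a line bundle on $C$ with degrees $d_v\geq0$, and let $n\geq0$. We call $C$ \emph{$n$--special} for $\cL$ if $C$ is
connected, $\sum c_vd_v>0$, and $\omega_C\otimes\cL^{-n}$ has a regular section. In that case $k_v\geq nd_v$ for all $v\in\Gamma_C$.

\begin{lemma}\label{lem:dual}
Assume that $\cL\in\pic(Z)$ has no fixed components. Then $n_0(Z,\cL)>n$ if and only if some $C\leq Z$ is $n$--special for $\cL$.
\end{lemma}

\begin{proof}
Put $V_n=H^0(\omega_Z\otimes\cL^{-n})=H^1(Z,\cL^n)^*$. A regular section $s$ of $\cL$ embeds $V_{n+1}$ in $V_n$.
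Each non--zero $\sigma\in V_n$ has a \emph{pole cycle}, the least $C$ with $\sigma\in H^0(\omega_C\otimes\cL^{-n})$, and $\sigma$
is regular on this cycle.

Let $Z_0$ be the part of $Z$ supported on the curves with $d_v=0$, and let $V_n^0\subset V_n$ consist of the sections with
pole cycle $\leq Z_0$. As $s$ trivializes $\cL$ on $Z_0$, we have $\dim V_n^0=h^1(\cO_{Z_0})$ for all $n$.
Passing to connected components of pole cycles, we see that $V_n\neq V_n^0$ if and only if an $n$--special cycle $C\leq Z$ exists.
There is none for $n\gg0$, because $k_v\geq nd_v$.
\end{proof}

All these pole cycles have $k_v\geq0$, so they belong to a fixed finite set. By the theorem on formal functions,
$n_0(\cL)=n_0(Z,\cL|_Z)$ for $\cL\in\pic(\tX)$ and $Z\gg0$.

\subsection{Periods}
Let $\omega\in H^0(\omega_C)$ and let $e=vw$ be an oriented edge of $\Gamma_C$. At the node $p_e$ choose coordinates with
$E_v=\{y=0\}$ and $E_w=\{x=0\}$. The \emph{period} $\varrho_e$ is the coefficient of $x^{-1}y^{-1}dx\wedge dy$ in $\omega$, that is,
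$(2\pi i)^{-2}$ times the integral of $\omega$ over a small torus. Reversing $e$ changes its sign.
If $c_v=1$, then $\omega|_{E_v}$ is a meromorphic 1--form on $E_v$ with residue $\varrho_e$ at $p_e$.

\begin{lemma}\label{lem:per}
For each $v$ one has $\sum_{e=vw}\varrho_e=0$. In particular, $\varrho_e=0$ for every bridge.
\end{lemma}

\begin{proof}
Since $H^1(\Omega^2_{\tX})=0$, the section $\omega$ lifts to a form on $\tX$, which is holomorphic, hence closed, off $|C|$.
The tori at the nodes on $E_v$ together bound a circle bundle over $E_v$ minus discs. Apply Stokes' theorem.
For a bridge, add up the relations of all vertices on one side of it.
\end{proof}

\subsection{Differentials on curves}
We use the following result of Gendron and Tahar \cite[Th\'eor\`emes 1.1, 1.2]{GT}. The case without poles is in \cite{MS}.

\begin{theorem}\label{th:GT}
Fix $g\geq0$ and a finite list of integer orders with sum $2g-2$. Assign a residue to each negative order, so that the residues
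have sum zero and those of the simple poles are non--zero. Then some curve of genus $g$ carries a meromorphic 1--form with these
orders and residues at distinct points, and with no other zeros or poles, except possibly if $g=0$ and one of the following holds:

(i) all residues vanish, and some order is at least $\sum_j(b_j-1)$, where the $b_j$ are the pole orders;

(ii) all poles are simple, there are at least three of them, and the vector of residues is proportional to an integral vector.
\end{theorem}

\section{The optimal stability bound for $n\mapsto h^1(Z,\cL^n)$}

\subsection{The invariant}
Fix $\Gamma$, $Z$ and $l'$ as in Theorem A, and put $d_v=(l',E_v)$. Let $C$ be a connected cycle.
A vertex $v\in\Gamma_C$ is \emph{exact} if $c_v=1$, $g_v=0$, and all edges of $\Gamma_C$ at $v$ are bridges.
For a set $B$ of bridges let $\beta_v$ be the number of edges of $B$ at $v$, and put
$$\mu_v=\sum_{vw\notin B}(c_w-1),$$
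the sum being over the remaining edges of $\Gamma_C$ at $v$.

\begin{definition}\label{def:adm}
Let $n\geq0$. The pair $(C,B)$ is \emph{$n$--admissible} if $(l',C)>0$ and the following hold.

(a) $k_v\geq nd_v$ and $\beta_v\leq d_v$ for all $v\in\Gamma_C$.

(b) Every edge of $B$ joins a vertex of multiplicity $1$ to a vertex of multiplicity at most $n$. Every bridge joining two
vertices of multiplicity $1$ belongs to $B$.

(c) If $v$ is exact, then $\mu_v>n-c_w$ for each $vw\in B$. If moreover $\beta_v<d_v$, then $\mu_v>n$.

\noindent
Let $\nu(Z,l')$ be the largest value of $n+1$ for which there is an $n$--admissible pair with $C\leq Z$. If there is none, set
$\nu(Z,l')=0$.
\end{definition}

The set $B$ accounts for base points of $\cL$ at the nodes.

\begin{example}
If $Z=E$ is a single curve of genus $g\geq2$ and $d=1$, then $\nu=2g-1>p_a(E)$. So the bound of \cite{NNO} fails in the presence
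of base points. If $Z=E$ consists of two curves of genus $g\geq1$ meeting once, and $d=(1,1)$, then $\nu=2g$, and this value
requires $B\neq\emptyset$.
\end{example}

By Lemma \ref{lem:dual}, Theorem A follows from Propositions \ref{prop:upper} and \ref{prop:real}.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $C$ be a minimal $n$--special cycle for $\cL$, and let $s$ be a regular section of $\cL|_C$. Then $(C,B)$ is $n$--admissible
for some set $B$ of bridges at whose nodes $s$ vanishes.
\end{proposition}

\begin{proof}
Let $\sigma$ be a regular section of $\omega_C\otimes\cL^{-n}$ and put $\omega=\sigma s^n$. Let $B$ consist of the bridges
$e$ with $s(p_e)=0$ which join a vertex of multiplicity $1$ to a vertex of multiplicity at most $n$.
Counting the zeros of $\sigma$ and $s$ on $E_v$ gives (a).

Let $e$ be a bridge with both multiplicities equal to $1$. The equation $\varrho_e=0$ says that $\omega(p_e)=0$.
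Cut $C$ at $p_e$ into $C_1+C_2$, so that $\omega_C|_{C_i}=\omega_{C_i}(p_e)$. If $\sigma(p_e)=0$, then $\sigma$ induces regular
sections of both $\omega_{C_i}\otimes\cL^{-n}$. One of the $C_i$ is then $n$--special, against minimality. Hence $n\geq1$ and
$s(p_e)=0$, that is, $e\in B$. This proves (b).

Let $v$ be exact. By Lemma \ref{lem:per}, $\omega|_{E_v}=d\phi$ for a non--constant rational function $\phi$ on $E_v=\PP^1$.
If $s|_{E_v}$ has order $j$ at the node $p_{vw}$, then $d\phi$ has order at least $jn-c_w$ there. So $\phi$ has no poles at the nodes
of $B$, and $\deg\phi\leq\mu_v$. At the node of $vw\in B$ its local degree is at least $n-c_w+1$. Thus $\mu_v>n-c_w$.

If $\beta_v<d_v$, then $s|_{E_v}$ has a further zero, and there are three cases.
If this zero is not a node of $|C|$, then $\phi$ has local degree at least $n+1$ there.
If it is a multiple zero at the node of $vw\in B$, the local degree is at least $2n-c_w+1\geq n+1$.
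If it is the node of $vw\notin B$, then $c_w>n$ and $\phi$ has a pole of order at most $c_w-1-n$ there, so
$1\leq\deg\phi\leq\mu_v-n$. In each case $\mu_v>n$.
\end{proof}

\subsection{The realization}
The gluing maps are supplied by Moser's method.

\begin{lemma}\label{lem:moser}
Let $A$ be an annulus about $0$ in the $x$--line, let $a(x)$ be a unit on $A$, and let $c\geq1$. Let $\omega_0,\omega_1$ be forms of
the shape $(a(x)+O(y))\,y^{-c}dx\wedge dy$ near $A\times\{0\}$, with the same coefficient of $x^{-1}y^{-1}$.
Then $\Phi^*\omega_1=\omega_0$ for a biholomorphism $\Phi=(x+O(y),\,y+O(y^2))$ between neighbourhoods of $A\times\{0\}$.
\end{lemma}

\begin{proof}
Write $\omega_1-\omega_0=\sum_{j>-c}a_j(x)y^jdx\wedge dy$. By assumption $a_{-1}$ has a primitive $f$ on $A$. We take $f=0$ if $c=1$. Then
$$\omega_1-\omega_0=d\gamma,\qquad \gamma=f\,\frac{dy}{y}-\sum_{j\neq-1}\frac{a_jy^{j+1}}{j+1}\,dx .$$
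For $0\leq\tau\leq1$ put $\omega_\tau=(1-\tau)\omega_0+\tau\omega_1$, and define $\xi_\tau$ by $\iota_{\xi_\tau}\omega_\tau=-\gamma$.
This vector field is holomorphic of the form $O(y)\partial_x+O(y^2)\partial_y$. Its flow $\Phi_\tau$ therefore exists near
$A\times\{0\}$ up to time $1$, and $\Phi_\tau^*\omega_\tau$ is constant in $\tau$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $(C,B)$ be $n$--admissible. Then there are a resolution $\tX$ with graph $\Gamma$ and an effective divisor $D$ of class $l'$,
without exceptional components, such that $C$ is $n$--special for $\cO_{\tX}(D)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the periods.}
Choose a very general class $(\varrho_e)\in H_1(\Gamma_C,\C)$. Then $\varrho_e\neq0$ exactly when $e$ is not a bridge.
Suppose that at least three edges at $v$ are not bridges. A simple cycle through $v$ uses only two of them, so the vectors
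$(\varrho_e)_{e=vw}$ fill a space of dimension at least $2$ as the class varies. Hence for our choice this vector is not
proportional to an integral one.

\emph{Step 2: the curves.}
For $v\in\Gamma_C$ we prescribe the following orders at distinct marked points of a curve $E_v$ of genus $g_v$:
\begin{itemize}
\item $-c_w$ at a point $p_e$, for each edge $e=vw\notin B$ of $\Gamma_C$;
\item $n-c_w$, which is $\geq0$ by (b), at a point $p_e$, for each $e=vw\in B$;
\item $n$ at $d_v-\beta_v$ further points;
\item $1$ at $k_v-nd_v$ further points.
\end{itemize}
Their sum is $k_v-\sum_{vw}c_w=2g_v-2+(c_v-1)E_v^2$. We want a line bundle $\cN_v$ of degree $E_v^2$ and a meromorphic section
$\eta_v$ of $K_{E_v}\otimes\cN_v^{c_v-1}$ with this divisor.

If $c_v\geq2$, choose the curve and the points arbitrarily. Then $\cN_v$ exists because the Jacobian is divisible.

If $c_v=1$, take any $\cN_v$, and require in addition that $\eta_v$ has residue $\varrho_e$ at $p_e$. We apply Theorem \ref{th:GT}.
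By (b), the simple poles correspond to edges which are not bridges, so their residues are non--zero. Exception (ii) is excluded by
Step 1. In exception (i) the vertex $v$ is exact and $\sum_j(b_j-1)=\mu_v$. The orders $n$ and $n-c_w$ which occur are smaller
than $\mu_v$ by (c). There are at most $\mu_v$ poles, so the total order of the zeros is at most $2\mu_v-2$. Hence $\mu_v>1$ if a
simple zero occurs. Thus exception (i) is excluded too.

Let $y$ denote a local linear fibre coordinate on the total space of $\cN_v$. The form
$$\omega_v=\eta_v\wedge\frac{dy}{y^{c_v}}+\theta_v\wedge\frac{dy}{y}$$
is globally defined there. Here $\theta_v=0$ if $c_v=1$. Otherwise $\theta_v$ is a 1--form on $E_v$ whose only poles are simple
poles at the points $p_e$, with residues $\varrho_e$.

\emph{Step 3: the gluing.}
To each edge $e=vw$ of $\Gamma_C$ we attach one bidisc, in which $E_v$ will be $\{y=0\}$ and $E_w$ will be $\{x=0\}$, with the form
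$$\frac{(x+y)^n}{x^{c_w}y^{c_v}}\,dx\wedge dy\quad(e\in B),\qquad
\Big(\frac{1}{x^{c_w}y^{c_v}}+\frac{\varrho_e}{xy}\Big)dx\wedge dy\quad(e\notin B).$$
In the second form the first summand is omitted if $c_v=c_w=1$. Both forms have period $\varrho_e$. For $e\in B$ this holds because
$c_v+c_w-2<n$. To each further marked point, of order $j$, we attach a bidisc with the form $x^jy^{-c_v}dx\wedge dy$.

At every marked point of $E_v$ there are a coordinate $x$ and a frame of $\cN_v$ in which $\eta_v$ equals the leading coefficient
of the model along $E_v$. For $c_v\geq2$ one multiplies the frame by a root of a unit. For $c_v=1$ one uses that a germ of a
meromorphic 1--form is determined, up to a coordinate change, by its order and residue. The periods of $\omega_v$ and of the model agree.

Remove from a neighbourhood of the zero section of $\cN_v$ the parts over small discs about the marked points. Insert the models,
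gluing over annuli by Lemma \ref{lem:moser}. After shrinking we obtain a smooth surface containing a curve with graph $\Gamma_C$.
The normal bundle of $E_v$ is still $\cN_v$, because the maps $\Phi$ induce the identity on $E_v$ and on its normal bundle.
The forms glue to a meromorphic 2--form $\omega$ with polar divisor $C$.

Plumb the remaining vertices of $\Gamma$ arbitrarily, at unmarked points. By Grauert's theorem \cite{Gr} the result is a resolution
$\tX$ with graph $\Gamma$. Let $D$ be the sum of the discs $\{x+y=0\}$ for $e\in B$, the discs $\{x=0\}$ at the $d_v-\beta_v$ points
of the third kind, and $d_v$ transversal discs for each $v\notin\Gamma_C$. Then $(D,E_v)=d_v$ for all $v$.
Near $|C|$ the form $\omega$ is a section of $\Omega^2_{\tX}(C-nD)$, and it induces a regular section of $\omega_C(-nD)$.
\end{proof}

\section{A topological bound for $\br(X,o)$}

\subsection{Pencils}
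An \emph{$n$--pencil} on a good resolution is a morphism $t:C\to\PP^1$ such that the cycle $C$ is $n$--special for $t^*\cO(1)$.
A base point free line bundle on a cycle is generated by two sections, so each of its $n$--special cycles carries an $n$--pencil.

\begin{proposition}\label{prop:pencil}
For $n\geq0$, one has $\br(X,o)\geq n+2$ if and only if there is an $n$--pencil on some iterated blow up of $\tX$.
\end{proposition}

\begin{proof}
The `only if' part follows from \eqref{eq:bridge} and Lemma \ref{lem:dual}. Conversely, let $t:C\to\PP^1$ be an $n$--pencil, say on
$\tX$. Put $\cM=t^*\cO(1)$ and let $\sigma$ be a regular section of $\omega_C\otimes\cM^{-n}$.
Choose $l>0$ with $-l$ so ample that $\cO_{\tX}(-l-C)$ and $\cO_C(-l)\otimes\cM^{-1}$ are globally generated and
$H^1(\cO_{\tX}(-l-C))=0$. A general section $h$ of $\cO_C(-l)\otimes\cM^{-1}$ has only simple zeros on $|C|$, away from the nodes of $E$.

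The sections of $\cO_{\tX}(-l)$ which restrict into $h\cdot H^0(\cM)$ generate $\mathcal J\cO_{\tX}(-l)$, where $\mathcal J$ is the
ideal of the zero scheme of $h$. At a zero on $E_v=\{y=0\}$ we have $\mathcal J=(x,y^{c_v})$, where $x$ lifts $h$.
At each zero blow up $c_v$ times along the disc $\{x=0\}$, and call the resulting map $\pi:\tX'\to\tX$. Our sections now generate
an invertible sheaf $\cO_{\tX'}(-l_1)$.

The cycle $C'=\pi^*C-K_{\tX'/\tX}$ has multiplicity $c_v-j$ on the $j$--th new curve. So it is effective, and it misses the strict
transforms of the discs. Near $|C'|$ the ideal $\mathcal J\cO_{\tX'}$ is therefore generated by $x$, which gives
$\cO_{C'}(-l_1)\simeq\pi^*\cM$. Also $\omega_{C'}=\pi^*\omega_C$. Hence a connected component of the pole cycle of $\pi^*\sigma$ is
$n$--special for $\cO_{\tX'}(-l_1)$. By Lemma \ref{lem:dual} and \eqref{eq:bridge}, the ideal $H^0(\cO_{\tX'}(-l_1))$ has
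$\br\geq n+2$.
\end{proof}

For a connected cycle $C$ and integers $d_v\geq0$ ($v\in\Gamma_C$), not all zero, consider the condition
\begin{equation}\label{eq:star}
\begin{array}{l}
k_v\geq nd_v\ \text{ for all } v\in\Gamma_C;\\[2pt]
\text{if }\sum_v d_v=d_u=1,\text{ then }c_u\geq2,\text{ and either }g_u=0\text{ or }c_u\geq n+3.
\end{array}
\end{equation}
It implies $\sum c_vd_v\geq2$. Since $n\sum c_vd_v\leq\sum c_vk_v$, we get
\begin{equation}\label{eq:pa}
n+1\leq p_a(C).
\end{equation}

\begin{definition}\label{def:kappa}
A connected cycle $C$ is \emph{polar} if all $k_v\geq0$ and no bridge joins two vertices of multiplicity $1$.
Let $\kappa(\Gamma)$ be the largest $n\geq0$ such that \eqref{eq:star} holds for some polar $C$ and some $(d_v)$.
If there is no polar cycle, set $\kappa(\Gamma)=-1$.
\end{definition}

Explicitly, $\kappa$ is the largest of the numbers
$$\lfloor k_v/2\rfloor,\qquad \min\{k_v,k_w\}\ \ (v\neq w),\qquad \min\{k_v,c_v-3\},\qquad k_v\ \ (g_v=0,\ c_v\geq2),$$
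where $C$ runs over the finitely many polar cycles and $v,w\in\Gamma_C$.

\begin{lemma}\label{lem:star}
If $t:C\to\PP^1$ is an $n$--pencil, then the degrees $d_v=\deg t|_{E_v}$ satisfy \eqref{eq:star}. If $C$ is a minimal
$n$--special cycle for $t^*\cO(1)$, then it is polar.
\end{lemma}

\begin{proof}
Put $\cM=t^*\cO(1)$. A general section $s$ of $\cM$ vanishes at no node, so the second claim follows from
Proposition \ref{prop:upper}.

Suppose that $\sum d_v=d_u=1$. Then $g_u=0$. If $c_u=1$, the zero scheme of $s$ is a reduced general point $p\in E_u$.
In $0\to\cO_C\to\cM\to\C_p\to0$ the last map is onto on global sections, so $H^1(\cO_C)\simeq H^1(\cM)$.
Dually, every section of $\omega_C$ vanishes at $p$. This is impossible, since $p$ is general and $\omega_C$ has a regular section.
\end{proof}

Together with \eqref{eq:pa}, this recovers the bound of \cite{NNO} for $n_0(Z,\cL)$, for any link.

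\subsection{Blowing down}\label{ss:down}
Let $\pi:\tX'\to\tX$ be the blow up of $P\in E$, with new curve $E_*$ and canonical class $K'$. Let $C'$ be a connected cycle on
$\tX'$ with all $k_v(C')\geq0$. It is not a multiple of $E_*$, so $C=\pi_*C'$ is a connected cycle. With $m=(K'+C',E_*)$ we have
\begin{equation}\label{eq:down}
K'+C'=\pi^*(K+C)-mE_*,\quad m={\rm mult}_PC-1-c_*,\quad p_a(C)=p_a(C')+\tfrac{m(m+1)}2 .
\end{equation}
If $P\notin|C|$, then $c_*=0$ and $m=-1$. If $P\in|C|$, then $m\geq0$: this is the assumption when $c_*>0$, and it follows from
the middle formula when $c_*=0$. As $k_v(C)=k_v(C')+m$ for $P\in E_v$, all $k_v(C)$ are non--negative.

For $m\geq0$ we have $\pi_*\Omega^2_{\tX'}(C')=\m_P^m\Omega^2_{\tX}(C)$ and $\pi_*\Omega^2_{\tX'}=\Omega^2_{\tX}$, and the higher
direct images vanish. This gives an exact sequence
\begin{equation}\label{eq:seq}
0\to H^0(\omega_{C'})\to H^0(\omega_C)\to\cO_{\tX,P}/\m_P^m\to H^0(\cO_{C'})^*\to H^0(\cO_C)^*\to0,
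\end{equation}
whose first map sends regular sections to regular sections.

\begin{lemma}\label{lem:inv}
The graphs $\Gamma'$ of $\tX'$ and $\Gamma$ of $\tX$ satisfy $\kappa(\Gamma')=\kappa(\Gamma)$.
\end{lemma}

\begin{proof}
Let $C'$ be polar and let $(d'_v)$ satisfy \eqref{eq:star}. A bridge of $\Gamma_C$ whose node is not $P$ is also a bridge of
$\Gamma_{C'}$. Suppose that $P$ is the node of an edge $vw$ with $c_v=c_w=1$. Then $c_*=1-m\leq1$.
If $c_*=1$, the two new edges lie on a cycle, because $C'$ is polar. If $c_*=0$, then $v$ and $w$ are joined by a path in
$\Gamma_{C'}$. In both cases $vw$ is not a bridge. So $C$ is polar.

Put $d'_*=0$ if $c_*=0$. For $v\in\Gamma_C$ let $d_v=d'_v+d'_*$ if $P\in E_v$, and $d_v=d'_v$ otherwise.
Then $k_v(C)\geq nd_v$ and $\sum d_v\geq\sum d'_v$. If $\sum d_v=d_u=1$, then either $d'_u=1$ and there is nothing to check, or
$d'_*=1$ and $E_u$ is the only component of $C$ through $P$. In the latter case $c_u=c_*+m+1\geq n+3$.
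Thus $\kappa(\Gamma')\leq\kappa(\Gamma)$.

Conversely, let $C$ be polar. Take $C'=\pi^*C-E_*$ if $P\in|C|$, and $C'=\pi^*C$ otherwise. This cycle is polar, it has the
same $k_v$ and $c_v$ at the old vertices, and \eqref{eq:star} persists with $d'_*=0$.
\end{proof}

Now let $\tX_b\to\dots\to\tX_0=\tX$ be a sequence of blow ups with centres $P_i$ and new curves $G_i$; strict transforms keep their
names. An $n$--pencil on a cycle $C_b$ of $\tX_b$ gives image cycles $C_i$ on $\tX_i$ and integers $m_i$ as in \eqref{eq:down}.

\begin{lemma}\label{lem:cluster}
(1) If $P_j\in G_i$, then $m_j\leq m_i$. If the pencil is non--constant on $G_i$, then $m_i\geq n$.

(2) If $n\geq1$, there is an $n$--pencil on an iterated blow up of $\tX$ for which all $m_i\geq1$.
\end{lemma}

\begin{proof}
(1) If $G_i\leq C_b$, then $m_i=(K_{\tX_b}+C_b,G_i)+\sum_{P_j\in G_i}m_j$, and all terms are non--negative. This gives both claims.
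Otherwise, note that $(C_j,G_i)$ does not increase with $j$, because all $m_j\geq-1$. Hence
$m_j\leq{\rm mult}_{P_j}C_{j-1}-1\leq(C_i,G_i)-1=m_i$.

(2) By (1) we may reorder the blow ups so that those with $m_i\leq0$ come last. It remains to see that a pencil $t:C'\to\PP^1$
descends along one blow up $\pi$ with $m\leq0$. This is clear for $m=-1$.
For $m=0$ we have $C'=\pi^*C-E_*$, so $\omega_{C'}=\pi^*\omega_C$. Moreover $\pi_*\cO_{C'}=\cO_C$, since $\pi_*\cO(E_*)=\cO$ and
$R^1\pi_*\cO(E_*)=0$. By (1), $t$ is constant on $E_*\cap|C'|$. So $t$ factors through $C$, and the regular section descends by the
projection formula.
\end{proof}

\subsection{The bound}
Theorem B is contained in the next theorem and the example after it.

\begin{theorem}\label{th:kappa}
One has $\br(X,o)\leq\kappa(\Gamma)+2$ and $\kappa\leq p_a-1$. If $p_f\geq1$, then $\kappa\leq2p_f-2$.
If moreover some curve $E_0$ has genus $p_f$ and $(Z_{min},E_0)<0$, then $\kappa\leq p_f-1$.
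\end{theorem}

The last assertion should be compared with the bound for almost cones in \cite{OWY}.

\begin{proof}
If $\br(X,o)=n+2\geq2$, then Proposition \ref{prop:pencil} and Lemma \ref{lem:star} give $n\leq\kappa(\Gamma')$ for an iterated blow up
$\Gamma'$. Apply Lemma \ref{lem:inv}.

Let $C$ and $(d_v)$ satisfy \eqref{eq:star}, and let $F=F(C)$. Then $n\leq p_a-1$ by \eqref{eq:pa}, and
$n\sum d_v\leq(K+C,F)\leq2p_a(F)-2\leq2p_f-2$ by \eqref{eq:F}.

For the last assertion suppose that $n\geq p_f$. Then $\sum d_v=d_u=1$ for some $u$, and $p_a(F)\geq1$.
By \ref{ss:cycles}, $E_0$ has multiplicity $1$ in $Z_{min}$, and any term $G\not\geq E_0$ of a computation sequence has
$p_a(G)=0$ and $(G,E_0)\leq1$. Hence $F\geq E_0$ and $(F,E_0)\leq(Z_{min},E_0)<0$. Now \eqref{eq:F} gives $n\leq2p_f-1-c_0$.
If $u=0$, then $c_0\geq n+3$. Otherwise let $C_1$ be the connected component of $C-c_0E_0$ containing $E_u$, and let $G=F(C_1)$. Then
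$n\leq(K+C,G)\leq-2+c_0$. In both cases $2n\leq2p_f-3$, a contradiction.
\end{proof}

\begin{example}\label{ex:star}
Fix $a,\alpha\geq2$ and $N\geq2a\alpha$. Let $\Gamma$ be the star--shaped graph of rational curves with central curve $E_0$,
$E_0^2=a-N$, and with $N$ legs, each a chain of $\alpha-1$ curves of self--intersection $-2$.
The fundamental cycle has multiplicity $\alpha$ on $E_0$ and $\alpha-1,\dots,1$ along each leg. So
$$p_f=1+\tfrac{\alpha}{2}\big(a(\alpha-1)-2\big).$$
We claim that the maximum of $\br$ over all analytic structures is $\kappa+2=a(\alpha-1)$.

A polar cycle contains $E_0$. Along each leg its multiplicities $c_0,c_1,\dots,c_{\alpha-1},c_\alpha=0$ form a convex sequence.
Hence $c_1\leq c_0-\lceil c_0/\alpha\rceil$, and
$$0\leq k_0\leq-2+a(c_0-1)-N(\lceil c_0/\alpha\rceil-1).$$
As $N\geq2a\alpha$, this forces $c_0\leq\alpha$ and $k_0\leq a(\alpha-1)-2$. The sequence decreases strictly while it is positive,
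so on the legs $k_j\leq c_{j-1}-c_j-1\leq\alpha-2$. Thus $\kappa\leq a(\alpha-1)-2$.

A weighted homogeneous structure has a projection $t:\tX\to E_0$. Pinkham's description \cite{Pi} gives
$$h^1(\tX,t^*\cO(n))=\sum_{k\geq0}h^1\big(\PP^1,\cO(n-ak+N\lfloor k/\alpha\rfloor)\big).$$
This vanishes for $n\gg0$, while for $n=a(\alpha-1)-2$ the term $k=\alpha-1$ is non--zero. By Lemma \ref{lem:dual} and
Proposition \ref{prop:pencil}, $\br\geq a(\alpha-1)$. This proves the claim.
\end{example}

\section{Generic analytic structures}

\subsection{Complete families}\label{ss:fam}
A \emph{family} with graph $\Gamma$ is a submersion $\mathcal X\to Q$ onto a connected complex manifold, with a relative simple normal
crossing divisor $\mathcal E$ proper over $Q$, whose fibres $(\tX_q,E_q)$ are good resolutions with graph $\Gamma$.
We regard $\mathcal X$ as a germ along $\mathcal E$. Let $\Theta$ be the sheaf of vector fields on a fibre which are tangent to its
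exceptional curves. The family is \emph{complete} if the Kodaira--Spencer map $T_qQ\to H^1(\tX_q,\Theta)$ is onto for all $q$.
This is the ambient form of Laufer's complete deformations \cite{La73}, which underlie the notion of generic structure in
\cite[\S3]{NN}.

Every $\tX$ belongs to a complete family. Indeed, the finite dimensional space $H^1(\tX,\Theta)$ is spanned by vector fields
defined near small annuli, one on each $E_v$. Regluing by their flows gives a family whose Kodaira--Spencer map is onto at $\tX$,
and this is an open condition (\cite{La73}, see \cite[\S3.2]{NN}).

A subset of $Q$ has \emph{codimension at least $c$} if it lies in a countable union of locally closed submanifolds of codimension
at least $c$. A property holds for \emph{generic} $q$ if it fails in codimension at least $1$.

\subsection{Obstructions to deforming a morphism}
Let $Y$ be $\PP^1$ or $\C^j$, and let $f:C\to Y$ be a morphism on a cycle of a good resolution.
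Sections of $\Theta$ act as derivations of $\cO_C$, so $\xi\mapsto\xi(f)$ is a homomorphism $\Theta\to f^*T_Y$.
Let $\delta(f)$ be the rank of the induced map $H^1(\Theta)\to H^1(C,f^*T_Y)$.
Since $H^1(\Theta)\to H^1(\Theta|_C)$ is onto, Serre duality shows that $\delta(f)$ is also the rank of
\begin{equation}\label{eq:delta}
{\rm Hom}(f^*T_Y,\omega_C)\longrightarrow{\rm Hom}(\Theta|_C,\omega_C).
\end{equation}

\begin{lemma}\label{lem:codim}
In a complete family, consider the set of $q$ such that, after at most $b$ blow ups of $\tX_q$, some cycle carries a morphism $f$
with $\delta(f)\geq\delta$. This set has codimension at least $\delta-b$.
\end{lemma}

\begin{proof}
We work locally on $Q$. First we check that blowing up preserves completeness. For the blow up $\pi$ of $P\in E$, the sheaf
$\pi_*\Theta'$ consists of the sections of $\Theta$ vanishing at $P$, and $R^1\pi_*\Theta'=0$.
If $P$ is a node, then $H^1(\Theta')=H^1(\Theta)$, so blowing up a section of nodes gives a complete family over $Q$.
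If $P\in E_v$ is a smooth point of $E$, there is an exact sequence
$$T_PE_v\to H^1(\Theta')\to H^1(\Theta)\to0,$$
whose first map is, up to sign, the Kodaira--Spencer map for moving $P$. So the blow ups at such points form a complete family
over the manifold of pairs $(q,P)$. Consequently all sequences of at most $b$ blow ups occur in finitely many complete families,
with bases $Q'\to Q$ of dimension at most $\dim Q+b$.

Fix $Q'$, the multiplicities of $C$, and $Y$; there are countably many choices. The curves $C_{q'}$ form a flat and locally
projective family. Via their graphs, the morphisms $f:C_{q'}\to Y$ are parametrized by countably many open subsets of relative
Hilbert spaces. Partition these into countably many connected manifolds $S$ on which the map to $Q'$ has constant rank.

A tangent vector to $S$ at $(q',f)$ gives a first order deformation to which $f$ extends. Choose local trivializations of this
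deformation, with Kodaira--Spencer cocycle $\xi_{ij}$. In them, the variations of $f$ are local sections of $f^*T_Y$ whose
differences are $\pm\xi_{ij}(f)$. So the class of $\xi_{ij}$ maps to zero in $H^1(f^*T_Y)$.
By completeness, if $\delta(f)\geq\delta$ at one point of $S$, then $S\to Q'$ has rank at most $\dim Q'-\delta$. The image of
such an $S$ in $Q$ has codimension at least $\delta-b$.
\end{proof}

\begin{lemma}\label{lem:delta}
(1) An $n$--pencil $t$ has $\delta(t)\geq n-1$.

(2) Let $C$ be connected, assume that $\omega_C$ has a regular section $\omega$, and put $j=h^0(\cO_C)-1$. Then some
$f:C\to\C^j$ has $\delta(f)\geq j$.
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be a regular section of $\omega_C\otimes t^*\cO(-n)$, and let $t$ be non--constant on $E_u$.
As $T_{\PP^1}=\cO(2)$, the space $\sigma\cdot t^*H^0(\cO(n-2))$ lies in the source of \eqref{eq:delta}. A non--zero polynomial
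gives an element which is non--zero at the general point of $E_u$. There $\Theta\to t^*T_{\PP^1}$ is onto, so the image of this
element is non--zero.

(2) Let the components of $f$ be a basis of the space $W$ of functions on $C$ which vanish on the reduced curve.
Any $0\neq h\in W$ has the form $a(x)y^i+O(y^{i+1})$ along some $E_v=\{y=0\}$, with $a\neq0$ and $0<i<c_v$.
Then $y\partial_yh\neq0$, so the homomorphism $\xi\mapsto\xi(h)\,\omega$ is non--zero. This embeds $W$ in the image of \eqref{eq:delta}.
\end{proof}

\subsection{Proof of Theorem C, parts (1) and (2)}
If a base point free bundle on $Z\subset\tX_q$ has $n_0\geq3$, then $\tX_q$ carries a $2$--pencil. So part (2) follows from
Lemma \ref{lem:delta}(1) and Lemma \ref{lem:codim} with $b=0$.

For part (1) put $n=r-2$. Rational graphs have $\br=1$, so we may assume that $p_f\geq1$. We may also assume that $n\geq1$,
since otherwise both estimates are vacuous. Suppose that $\br(X_q,o)\geq r$.
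By Proposition \ref{prop:pencil} and Lemma \ref{lem:cluster}(2), there is an $n$--pencil $t:C'\to\PP^1$ after $b$ blow ups
of $\tX_q$, with all $m_i\geq1$. Let $\sigma$ be its regular section and let $C$ be the image of $C'$ on $\tX_q$.

\emph{The first estimate.} By \eqref{eq:down}, Lemma \ref{lem:star} and \eqref{eq:pa},
$$p_a\geq p_a(C)\geq p_a(C')+b\geq n+1+b .$$
Since $\delta(t)\geq n-1$, Lemma \ref{lem:codim} gives codimension at least $(n-1)-(p_a-n-1)=2r-p_a-4$.

\emph{The second estimate.} We may assume that $n\geq p_f$. Let $F=F(C)$. Then $C\neq F$, because
$p_a(C)\geq n+1>p_a(F)$. Put $j=h^0(\cO_C)-1$, so that $h^1(\cO_C)=p_a(C)+j$.
For $v\in\Gamma_C$ let $\rk_v$ be the rank of the restriction $H^0(\omega_C)\to H^0(\omega_C|_{E_v})$.
Its kernel contains $H^0(\omega_{C-F})$, which has dimension at least $p_a(C-F)$. Therefore
\begin{equation}\label{eq:rk}
\rk_v\leq j+p_a(C)-p_a(C-F)=j+p_a(F)-1+(F,C-F)\leq j+p_f-1 .
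\end{equation}

We claim that, after at most one blow up of $\tX_q$, there is a connected cycle $C''$ such that $\omega_{C''}$ has a regular section and
$$h^0(\cO_{C''})-1\geq n-p_f+2 .$$
By \eqref{eq:seq} we view $\sigma\cdot t^*H^0(\cO(n))$ as a subspace of $H^0(\omega_C)$. Its general element $\omega$ is regular.
If $t$ is non--constant on the strict transform of some $E_v$, then $\rk_v\geq n+1$, and $C''=C$ works by \eqref{eq:rk}.

Otherwise $t$ is non--constant on a curve lying over a point $P\in E_v\subset|C|$. Blow up $P$ first, and let $C''$ be the image
of $C'$ on this blow up. The corresponding integer $m$ is at least $n$, by Lemma \ref{lem:cluster}(1).
The form $\omega$ is a regular section of $\omega_{C''}$. So its restriction to $E_v$, as a section of $\omega_C$, is non--zero and
vanishes to order at least $m$ at $P$. The image of $H^0(\omega_C)$ in the $m$--dimensional quotient $\cO_{E_v,P}/\m_P^m$ of
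$\cO_{\tX_q,P}/\m_P^m$ thus has dimension at most $\rk_v-1$. Now \eqref{eq:seq} and \eqref{eq:rk} give
$$h^0(\cO_{C''})-1\geq j+m-(\rk_v-1)\geq n-p_f+2 .$$
This proves the claim. By Lemmas \ref{lem:delta}(2) and \ref{lem:codim}, the codimension is at least $n-p_f+1=r-p_f-1$. \qed

\subsection{Proof of Theorem C, part (3)}
Take the graph of Example \ref{ex:star} with $\alpha=2$, $a=g+1$ and $N\geq4a$, and call its $(-2)$--curves $E_1,\dots,E_N$. Then $p_f=g$.
For any cycle $C>0$,
$$1-p_a(C)=c_0+(N-a)\tbinom{c_0}{2}+\sum_{i\geq1} c_i(c_i-c_0).$$
This is positive for $c_0\leq1$, and at least $1-g$ for $c_0=2$. For $c_0\geq3$ it exceeds
$(N-a)c_0^2/3-Nc_0^2/4\geq0$. So $p_a=g$.

Contract $E_1,\dots,E_N$ to $A_1$--points. The cycle $C=2E_0+\sum_{i\geq1} E_i$ is the pull back of a Cartier divisor $R$, given at
these points by $v=0$ on $\{uv=w^2\}$, and $\omega_C$ is the pull back of $\omega_R$.
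The curve $R$ is a ribbon: it is locally ${\rm Spec}\,\C[u,w]/(w^2)$. Its reduction is $\PP^1$ and its genus is $g$, so its nilradical is
$\cI\simeq\cO(-g-1)$. The differences of local retractions $R\to\PP^1$ define a class
$$\varepsilon\in H^1(\PP^1,T_{\PP^1}\otimes\cI)\simeq\C^{g-2},$$
which vanishes exactly when a global retraction exists, cf. \cite[\S1]{BE}.

Let $0\leq b\leq\lceil g/2\rceil-1$, and blow up a set $\Delta$ of $b$ distinct points of $E_0$ away from the nodes.
The strict transform $R'$ of $R$ is a ribbon with nilradical $\cI(\Delta)$ and the same cocycle. So it has a retraction $t$ whenever
$\varepsilon$ lies in
$$W_\Delta=\ker\big(H^1(T_{\PP^1}\otimes\cI)\to H^1(T_{\PP^1}\otimes\cI(\Delta))\big).$$
In that case $\omega_{R'}\simeq t^*(K_{\PP^1}\otimes\cI(\Delta)^{-1})=t^*\cO(g-1-b)$. Pulling back to the strict transform of $C$, we
obtain a $(g-1-b)$--pencil. Hence $\br\geq g+1-b$, by Proposition \ref{prop:pencil}.

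The space $W_\Delta$ is the cone over the span of $\Delta$ on the rational normal curve in $\PP^{g-3}$. Let $\Delta$ vary in a small
disc of $E_0$. By Terracini's lemma, the union of the $W_\Delta$ is a cone of dimension $\dim W_{2\Delta}=\min\{2b,g-2\}$.

Now take a complete family through a weighted homogeneous structure $q_0$. The class $\varepsilon(q)$ is holomorphic in $q$, in a
local trivialization of the bundle of these cohomology groups, and $\varepsilon(q_0)=0$.
Its differential at $q_0$ factors through the Kodaira--Spencer map. Regluing $\tX_{q_0}$ along an annulus in $E_0=\{y=0\}$ by
$(x,y)\mapsto(x+\lambda f(x)y,\,y)$ produces the class $\lambda[f\,y\,\partial_x]$, and such classes span
$H^1(T_{\PP^1}\otimes\cI)$. By completeness, $\varepsilon$ is a submersion at $q_0$.

Thus, for $r=g+1-b$, the locus $\{\br\geq r\}$ contains a submanifold of codimension
$$\max\{g-2-2b,\,0\}=\max\{2r-g-4,\,0\}.$$
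For $b=\lceil g/2\rceil-1$ we have $r=\lfloor g/2\rfloor+2$, and this submanifold is open. \qed

\end{document}
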